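# The arithmetic Bott residue formula by one blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the Köhler–Roessler residue formula for arithmetic Chern numbers, under the original hypotheses. We blow up the fixed scheme, show that the equivariant class of the exceptional divisor is invertible modulo archimedean classes, and evaluate the resulting local term by a Gaussian integral. The proof uses no analytic torsion, no Riemann–Roch theorem and no localization theorem.

## 1. Introduction

### The statement

An *arithmetic variety* is a regular scheme, flat and projective over $\mathbb Z$. Dimensions and ranks are taken componentwise. Let $T=\mathbb G_m$. A *$T$-variety* is an arithmetic variety with a $T$-action that embeds equivariantly in $\mathbb P(V)$ for some graded free $\mathbb Z$-module $V$. Projective bundles parametrize lines.

All metrics are invariant under $S^1$ and complex conjugation. We write $\int_X$ for $\int_{X(\mathbb C)}$. Arithmetic Chow groups have rational coefficients, and $\widehat{\deg}$ is zero outside the top degree.

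Let $Y$ be a $T$-variety of dimension $d+1$ whose fixed scheme $F$ is flat over $\mathbb Z$. Then $F$ is regular and its normal bundle $N$ has no weight zero (see §3). Fix a Kähler form $\omega=i\sum h_{j\bar k}\,dz_j\wedge d\bar z_k$ on $Y(\mathbb C)$. It defines the Riemannian metric $\omega(\cdot,J\cdot)$, and $h$ induces a Hermitian metric on $N$. Let $K$ be the vector field generating the action of $e^{2\pi i\vartheta}$, $\vartheta\in\mathbb R$, and let $K^*$ be the dual 1-form.

For an equivariant Hermitian bundle $\overline E$ with Chern connection $\nabla$ and curvature $\Omega$, put
$$\mu=\nabla_K-L_K,\qquad c_{q,K}(\overline E)=c_q\Big(\mu-\frac{\Omega}{2\pi i}\Big).$$
On $F$ there is an orthogonal weight decomposition $\overline E=\bigoplus_w\overline E_w$, and $\mu=2\pi iw$ on $E_w$. Let $\hat c_{q,t}(\overline E)$ be the part of total degree $q$, with $\deg t=1$, of
$$\prod_w\sum_j\hat c_j(\overline E_w)\,(1+2\pi iwt)^{\operatorname{rk}E_w-j}.$$
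Let $r_K$ be the additive class whose value on a line bundle $L$ of weight $w\ne0$ is
$$r_K(L)=-\frac{1}{c_1(L)+2\pi iw}\Big(-2\Gamma'(1)+2\log|2\pi w|+\log\Big(1+\frac{c_1(L)}{2\pi iw}\Big)\Big).$$

Bismut's current $S_K$ is defined as follows. For a smooth form $\beta$ put
$$s_K(u)=\frac{\omega}{2\pi u}\exp\Big(\frac{dK^*}{4\pi iu}-\frac{|K|^2}{2u}\Big),\qquad f(u)=\int_Y\beta\,s_K(u).$$
Then
$$\int_Y\beta\,S_K=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\Big(\int_0^1f(u)u^{s-1}du+\int_1^\infty f(u)u^{s-1}du\Big),\tag{1}$$
where the first integral is continued meromorphically from large $\operatorname{Re}s$. Signs are those of Bismut–Goette [BG], as spelled out in [K, §§2–4]. In particular, the form $\omega^{TM}$ of [KR2] is our $-\omega$.

**Theorem** (Köhler–Roessler [KR2, Theorem 2.11]). *Let $\overline E^j$ be equivariant Hermitian bundles on $Y$, and let $q_j$ be positive integers with $\sum q_j=d+1$. Then*
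$$\begin{aligned}
\widehat{\deg}_Y\prod_j\hat c_{q_j}(\overline E^j)={}&\widehat{\deg}_F\frac{\prod_j\hat c_{q_j,t}(\overline E^j)}{\hat c_{\mathrm{top},t}(\overline N)}
+\frac12\int_Y\prod_jc_{q_j,K}(\overline E^j)\,S_K\\
&-\frac12\int_F\prod_jc_{q_j,K}(E^j)\,\frac{r_K(N)}{c_{\mathrm{top},K}(N)}.
\end{aligned}$$

### Previous work

The only earlier proof I know is the original one. It combines three deep theorems:

- the arithmetic Lefschetz formula [KR1], which rests on Bismut's equivariant immersion theorem [B3];
- the arithmetic Riemann–Roch theorem [GS3], which rests on Bismut–Lebeau [BL];
- the Bismut–Goette comparison of two equivariant analytic torsions [BG].

Following a remark of Bismut, Köhler and Roessler suggested that torsion could be avoided by using deformation to the normal cone and anomaly formulas for $S_K$. To my knowledge this has not been carried out. Köhler [K] later gave a new description of $S_K$ for isolated fixed points and checked the theorem on $\mathbb P^1_{\mathbb Z}$. Over a field, Edidin and Graham [EG2] derived Bott's formula from localization in equivariant Chow groups.

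### What is new

The proof below uses none of those three theorems. It also avoids deformation to the normal cone, and it uses nothing about $S_K$ except definition (1). From Arakelov theory it needs only the basic rules (A1)–(A5) listed in §2. There are two main steps.

1. On the blow-up of $F$, the exceptional class is invertible modulo archimedean classes (Lemma 2). This follows from the homogeneous coordinates alone, and it moves the arithmetic degree onto $\mathbb P(N)$.
2. On $\mathbb P(N)$, a Gaussian integral singles out a canonical lift of the inverse. Its degree is computed by induction on the rank (Proposition 3), and this produces $r_K$.

The supporting tools are classical. I use the algebraic Borel construction of Totaro and Edidin–Graham [EG1], the Cartan model [BGV, Ch. 7], and the splitting of exact sequences over $\mathbb P^1$ as in [GS2]. The Gaussian forms and their transgression come from Bismut [B1, B2] and Mathai–Quillen [MQ]. Blow-ups of fixed loci also appear in other localization arguments, for example [Z].

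## 2. Equivariant arithmetic classes

### The standard rules

For an arithmetic variety $X$, the ring $\widehat{CH}(X)$ is a commutative graded $\mathbb Q$-algebra. It is contravariant in $X$ and vanishes in degrees above $\dim X$. It has a curvature homomorphism to closed forms, which we denote by **removing the hat**: $\hat x\mapsto x$.

There is also a map $a$, which takes a real $(p,p)$-form on which conjugation acts by $(-1)^p$ to a class in $\widehat{CH}^{p+1}(X)$. Put $dd^c=\frac i{2\pi}\partial\bar\partial$. We use the following facts from [GS1, §§3–4], [GS2, §4] and [BoGS, §§2.1, 2.3].

**(A1)** The class $a(\eta)$ has curvature $dd^c\eta$ and degree $\frac12\int_X\eta$. Moreover $\hat x\,a(\eta)=a(x\eta)$.

**(A2)** Arithmetic Chern classes are functorial and lift the Chern forms. They obey the usual formulas for orthogonal sums and for tensoring with a line bundle.

**(A3)** For $\hat x$ on $X\times\mathbb P^1$, with coordinate $\tau$ on $\mathbb P^1$,
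$$\hat x|_0-\hat x|_\infty=a\Big(\int_{\mathbb P^1}x\log|\tau|^2\Big).$$

**(A4)** Let $\sigma$ be a section of a Hermitian line bundle $\overline L$ whose divisor $Z$ is an arithmetic variety, possibly empty. Then
$$\widehat{\deg}_X\big(\hat x\,\hat c_1(\overline L)\big)=\widehat{\deg}_Z\,\hat x-\frac12\int_Xx\log|\sigma|^2.$$

**(A5)** The degree is preserved by birational pull-back. It is also preserved by pulling back to a projective bundle $\mathbb P(E)$ and multiplying by $\hat c_1(\overline{\mathcal O}(1))^{\operatorname{rk}E-1}$.

We usually omit pull-backs from the notation. The rest of this section makes these rules equivariant.

### Equivariant forms

For a $T$-variety $X$, let $\mathcal A(X)$ be the algebra of $S^1$-invariant sums of real $(p,p)$-forms satisfying the conjugation condition above. Put
$$\partial_T=\partial-\iota_{K^{0,1}},\qquad\bar\partial_T=\bar\partial-\iota_{K^{1,0}},\qquad D=\frac i{2\pi}\partial_T\bar\partial_T.$$
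On invariant forms and currents, $\partial_T$ and $\bar\partial_T$ are anticommuting derivations of square zero, and their images integrate to zero. Hence
$$\int_X\phi\,D\phi'=\int_X(D\phi)\,\phi'$$
whenever one factor is smooth. Call a form *$T$-closed* if both derivations kill it. Multiplication by such a form commutes with $D$.

Put $c_q^T(\overline E)=c_q\big((\mu-\Omega)/2\pi i\big)$. An invariant section $\sigma$ of $\overline L$ satisfies $\mu=K^{1,0}\log|\sigma|^2=-K^{0,1}\log|\sigma|^2$. So the Poincaré–Lelong formula becomes
$$D(-\log|\sigma|^2)=c_1^T(\overline L)-\delta_{\operatorname{div}\sigma}.\tag{2}$$

**Lemma 1.** *To each $T$-variety $X$ one can attach, contravariantly, a commutative $\mathbb Q$-algebra $\mathcal R(X)$. It carries a curvature homomorphism to the $T$-closed forms in $\mathcal A(X)$, a map $a:\mathcal A(X)\to\mathcal R(X)$, Chern classes $\hat c_q^T$ and a degree $\widehat{\deg}$, with the following properties.*

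1. *Rules (A1)–(A5) hold for equivariant bundles and maps and for invariant sections, with $D$ and $c_q^T$ in place of $dd^c$ and $c_q$. In (A3), $T$ acts trivially on $\mathbb P^1$.*
2. *A product of equivariant Chern classes of total degree $\dim X$ has its ordinary arithmetic degree.*
3. *If $T$ acts trivially on $B$, there is a natural ring map $\widehat{CH}(B)\to\mathcal R(B)$ preserving curvature and degree. It sends $\hat c_{q,t}(\overline E)|_{2\pi it=1}$ to $\hat c_q^T(\overline E)$. For an equivariant map $X\to B$ with $\dim X>\dim B$, classes coming from $\widehat{CH}(B)$ have degree zero on $X$.*

*Proof.* Let $X_n=((\mathbb A^{n+1}\setminus0)\times X)/T$, where $T$ acts on $\mathbb A^{n+1}$ with weight one. This is a Zariski locally trivial bundle over $\mathbb P^n$ with fibre $X$, and it is closed in a projective bundle. So it is an arithmetic variety, and $X_0=X$.

Since $X_n(\mathbb C)=(S^{2n+1}\times X(\mathbb C))/S^1$, an equivariant Hermitian bundle $\overline E$ descends to a Hermitian bundle $\overline E_n$. The character of weight one gives $\mathcal O_{\mathbb P^n}(1)$ with its Fubini–Study metric. Let $\hat\nu$ be its first Chern class.

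*Forms.* Let $\theta$ be the standard connection form on $S^{2n+1}$, normalized to equal $1$ on the generator of the action. Then $d\theta=\nu$. For an invariant form $\phi$ on $X(\mathbb C)$, the form $\phi^\sharp=\phi-\theta\wedge\iota_K\phi$ descends to $X_n(\mathbb C)$, and
$$d(\phi^\sharp)=(d\phi)^\sharp-\nu\,(\iota_K\phi)^\sharp.$$
The tangent space of $X_n(\mathbb C)$ is complex-linearly identified with $\ker\theta\oplus TX$, on which $\phi^\sharp=\phi$. Thus $\sharp$ preserves products and types.

For $\phi=\sum_{j\le p}\phi^{j,j}$ put $\phi_{[p]}=\sum_j\nu^{p-j}(\phi^{j,j})^\sharp$. This form determines $\phi$ when $n\ge p$. We have
$$dd^c\phi_{[p]}=(D\phi)_{[p+1]},\qquad c_q(\overline E_n)=c_q^T(\overline E)_{[q]}.$$
The first identity follows from the preceding display by separating types. For the second, the connection $\nabla-\theta\mu$ descends to $E_n$. It is unitary and has the correct $(0,1)$-part on $\ker\theta\oplus TX$, so it is the Chern connection. Its curvature on that space is $\Omega-\nu\mu$.

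*The ring.* Let $R^p$ consist of the sequences $\hat x=(\hat x_n)_{n\ge0}$, with $\hat x_n\in\widehat{CH}^p(X_n)$, that are compatible with the inclusions $X_{n-1}\subset X_n$ and have curvatures $x_{[p]}$ for a single form $x\in\mathcal A(X)$. This form is unique and $T$-closed. Set
$$\mathcal R(X)=\Big(\bigoplus_pR^p\Big)\Big/(\hat\nu-1),\qquad a(\eta)=\big(a(\eta_{[p]})\big)_n,\qquad\hat c_q^T(\overline E)=\big(\hat c_q(\overline E_n)\big)_n.$$
By (A1), the class $a(\eta)$ does not depend on the choice of a large $p$.

*The degree.* For $\hat x\in R^p$ and any $n\ge0$ with $n+\dim X\ge p$, put
$$\widehat{\deg}_X\,\hat x=\widehat{\deg}_{X_n}\big(\hat x_n\,\hat\nu^{\,n+\dim X-p}\big)-\widehat{\deg}_{\mathbb P^n}(\hat\nu^{\,n+1})\int_Xx.\tag{3}$$
Apply (A4) to the last coordinate $\sigma$ of $\mathbb P^n$. It shows that, on passing from $n-1$ to $n$, each of the two terms of this difference increases by
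$$-\frac12\int_Xx\cdot\int_{\mathbb P^n}\nu^n\log|\sigma|^2.$$
So (3) is independent of $n$. It is unchanged when $\hat x$ is multiplied by $\hat\nu$, and therefore descends to $\mathcal R(X)$.

Property 1 follows by applying (A1)–(A5) on $X_n$ and using $\int_{\mathbb P^n}\nu^n=1$. The correction term in (3) respects these rules. Indeed, $\int_X D\eta=0$; formula (2) gives $\int_Xx\,c_1^T(\overline L)=\int_Zx$; and both operations in (A5) preserve $\int_Xx$.

If $p\le\dim X$ we may take $n=0$, where $\hat\nu=0$. Then (3) is the ordinary degree of $\hat x_0$. This proves property 2 and the assertions about degrees in property 3. The rest of property 3 follows from $B_n=B\times\mathbb P^n$ and $\overline E_n=\bigoplus_w\overline E_w\otimes\overline{\mathcal O}(w)$. ∎

### Splitting exact sequences

Given an equivariant exact sequence $0\to E'\to E\to E''\to0$ on $X$, form the bundle
$$\widetilde E=(E\oplus E'(1))/E'\quad\text{on }X\times\mathbb P^1,\tag{4}$$
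where $E'\to E'(1)$ is multiplication by the coordinate vanishing at $\infty$. It restricts to $E$ at $0$ and to $E'\oplus E''$ at $\infty$. By a partition of unity and averaging, it has an invariant metric with prescribed restrictions to these two fibres.

Rule (A3) now shows that, **modulo the ideal $a(\mathcal A(X))$, equivariant Chern classes are independent of metrics and satisfy the Whitney formula.**

## 3. Inverting the exceptional divisor

First we recall why $F$ is regular. On an invariant affine chart $\operatorname{Spec}\bigoplus_kA_k$ of $Y$, its ideal $I$ is generated by the $A_k$ with $k\ne0$. Thus $I_0\subset I^2$, so $I/I^2$ has no weight zero. For a prime $\mathfrak p\supset I$, the module $I/\mathfrak pI$ is the part of $\mathfrak p/\mathfrak p^2$ of nonzero weight. Hence $I_{\mathfrak p}$ is generated by part of a regular system of parameters.

We may assume that $Y$ is connected. If $F=Y$, both integrals in the theorem vanish and the statement is a tautology. So assume $F\ne Y$.

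Let $\widetilde Y$ be the blow-up of $Y$ along $F$, with exceptional divisor $P=\mathbb P(N)$. Both are $T$-varieties. Give $\mathcal O(P)$ an invariant metric whose restriction to $P$ is the metric of $\mathcal O_P(-1)\subset N$. Put $\hat\xi=\hat c_1^T(\overline{\mathcal O}(P))$.

**Lemma 2.** *There are $\hat b\in\mathcal R(\widetilde Y)$ and $\eta\in\mathcal A(\widetilde Y)$ such that*
$$1=\hat\xi\,\hat b+a(\eta).\tag{5}$$

*Proof.* Work in the $\mathbb Q$-algebra $\mathcal R(\widetilde Y)/a(\mathcal A(\widetilde Y))$. If invariant sections of equivariant line bundles $L_i$ have no common zero, then $\bigoplus L_i$ has a trivial line subbundle. The Whitney formula then gives $\prod_i\hat c_1^T(L_i)=0$.

Choose homogeneous coordinates on $\mathbb P(V)\supset Y$ of weights $w_i$, and put $\ell=\hat c_1^T(\mathcal O_{\mathbb P(V)}(1))$. The $i$-th coordinate is an invariant section of $\mathcal O_{\mathbb P(V)}(1)$ twisted by the character $w_i$. This bundle has class $\ell+w_i$.

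The scheme $F$ is the disjoint union of the schemes $F_w=Y\cap\mathbb P(V_w)$, and $F_w$ is cut out by the coordinates with $w_i\ne w$. Let $P_w$ be the part of $P$ above $F_w$, possibly empty, and let $\hat\xi_w$ be its class. On $\widetilde Y$, those same coordinates generate $\mathcal O_{\mathbb P(V)}(1)\otimes\mathcal O(-P_w)$. We obtain
$$\prod_i(\ell+w_i)=0,\qquad\prod_{i:\,w_i\ne w}(\ell+w_i-\hat\xi_w)=0,\qquad\hat\xi_w\hat\xi_{w'}=0\quad(w\ne w').$$

Suppose that $\hat\xi=\sum_w\hat\xi_w$ lies in a maximal ideal. Since $\hat\xi_w^2=\hat\xi\hat\xi_w$, every $\hat\xi_w$ vanishes in the residue field. In that field, the first relation gives $\ell=-w$ for some weight $w$. The second then gives $\prod_{w_i\ne w}(w_i-w)=0$, which is impossible in characteristic zero. So $\hat\xi$ is a unit. ∎

## 4. The local term

In this section $B$ is any arithmetic variety with trivial action, and $\overline N=\bigoplus_{w\ne0}\overline N_w$ is any equivariant Hermitian bundle on $B$ of rank $r\ge1$ without weight zero. Put
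$$P=\mathbb P(N),\qquad\hat\xi=\hat c_1^T(\overline{\mathcal O}(-1)),\qquad\hat e=\hat e(\overline N)=\hat c_{r,t}(\overline N)|_{2\pi it=1}.$$
The class $\hat e$ is a unit in $\widehat{CH}(B)$, because its constant term is the product of the weights. The Whitney formula gives
$$\hat\xi\,\hat c_{r-1}^T(N/\mathcal O(-1))\equiv\hat e\pmod{a(\mathcal A(P))}.$$
Hence (5) has a solution $(\hat b,\eta)$ on $P$.

### Two Gaussian integrals

Fix $\lambda>0$. On the total space of $N$ over $B(\mathbb C)$, put
$$Q(z)=\sum_ww\,|z_w|^2,\qquad\gamma=e^{\lambda DQ}.$$
Choose holomorphic frames of the $N_w$ that are orthonormal to first order at a given base point. Above that point,
$$DQ=\sum_ww\Big(\frac i{2\pi}\sum_kdz_{w,k}\wedge d\bar z_{w,k}-\Big\langle\Big(w+\frac i{2\pi}\Omega^{N_w}\Big)z_w,z_w\Big\rangle\Big).$$
The degree-zero part is $-\sum w^2|z_w|^2$. So $\gamma$ is $T$-closed and decreases rapidly along the fibres.

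Recall the elementary integrals
$$\int_{\mathbb C^k}e^{-\langle Az,z\rangle}\prod_j\frac{i\,dz_j\wedge d\bar z_j}{2\pi}=\frac1{\det A},\qquad-\int_0^\infty e^{-cv}\log v\,dv=\frac{\log c-\Gamma'(1)}c,$$
for $A$ positive definite and $c>0$. By Taylor expansion they remain valid when 2-forms are added to the entries of $A$ and to $c$. The first gives
$$\int_{N/B}\gamma=\frac1{e(\overline N)}.\tag{6}$$
For a line bundle $\overline L$ of weight $w$, put $y=w+c_1(\overline L)$. The second integral, with $c=\lambda wy$, gives
$$-\int_{L/B}\gamma\log|z|^2=\frac{\log(\lambda wy)-\Gamma'(1)}y=:\rho_\lambda(L).\tag{7}$$
Extend $\rho_\lambda$ to an additive characteristic class.

### A canonical lift of the inverse

Pull $\gamma$ back to the total space of $\mathcal O(-1)$, which is the blow-up of the zero section of $N$. Define forms in $\mathcal A(P)$ by
$$U=\int_{\mathcal O(-1)/P}\gamma,\qquad W=-\int_{\mathcal O(-1)/P}\gamma\log|z|^2.$$
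The form $U$ is $T$-closed. Since $\gamma$ restricts to $1$ on the zero section, (2) gives $DW=\xi U-1$. Set
$$\hat U=\hat b+a(bW+\eta U)\in\mathcal R(P).\tag{8}$$
Its curvature is $b\xi U+U\,D\eta=U$, as the notation requires. Moreover,
$$\hat\xi\,\hat U=(1-a(\eta))(1+a(W))+a(\eta\xi U)=1+a(W),\tag{9}$$
because $a(\eta)a(W)=a(\eta\,DW)$.

Conversely, suppose a class has curvature $U$ and satisfies (9). Multiplying it by (5) shows that it is given by (8). So $\hat U$ does not depend on $(\hat b,\eta)$. It therefore commutes with base change, and with restriction to $\mathbb P(N')$ for an equivariant subbundle $N'\subset N$.

**Proposition 3.** *For every $\hat x\in\widehat{CH}(B)$,*
$$\widehat{\deg}_P(\hat x\,\hat e\,\hat U)=\widehat{\deg}_B\,\hat x+\frac12\int_Bx\,\rho_\lambda(N).$$

*Proof. Reduction to the split case.* By (A5), neither side changes if we pull back to a projective bundle over $B$ and multiply $\hat x$ by the appropriate power of the hyperplane class. So we may assume that each $N_w$ has a complete flag of subbundles.

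Split the flags one step at a time using (4). Each step gives an equivariant Hermitian bundle $\widetilde N$ on $B\times\mathbb P^1$. The right side of the proposition is the same at $0$ and $\infty$, because the integral depends only on cohomology classes.

For the left side, apply (A4) on $\mathbb P(\widetilde N)$ to the two coordinates of $\mathbb P^1$. The values at $0$ and $\infty$ differ by
$$\frac12\int_{\mathbb P(\widetilde N)}x\,e\,U\log|\tau|^2=\frac12\int_{B\times\mathbb P^1}x\log|\tau|^2=0.$$
The first equality is (6). The second holds because $x$ comes from $B$ and so has no component of top degree on $B\times\mathbb P^1$. We may thus assume that $\overline N$ is an orthogonal sum of equivariant line bundles.

*Induction on $r$.* Write $\overline N=\overline N'\oplus\overline L$, and put $\hat y=\hat c_1^T(\overline L)$ and $\hat x'=\hat x\,\hat e(\overline N')$. The projection $\mathcal O(-1)\to L$ is an invariant section $\sigma$ of a line bundle of class $\hat y-\hat\xi$. Its divisor is $\mathbb P(N')$, and $|\sigma|^2=|z_L|^2/|z|^2$.

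Write $\hat y=(\hat y-\hat\xi)+\hat\xi$. Applying (A4) to the first summand and (9) to the second, we get
$$\widehat{\deg}_P(\hat x'\hat y\,\hat U)=\widehat{\deg}_{\mathbb P(N')}(\hat x'\hat U)+\widehat{\deg}_P\,\hat x'+\frac12\int_Px'\,\big(W-U\log|\sigma|^2\big).$$
The form $\gamma$ is the product of the corresponding forms for $N'$ and $L$. So, by (6) and (7), the last term equals
$$-\frac12\int_Nx'\,\gamma\log|z_L|^2=\frac12\int_Bx\,\rho_\lambda(L).$$
If $r=1$, the first term is zero and the second is $\widehat{\deg}_B\,\hat x$. If $r>1$, the second term is zero by Lemma 1(3), and the induction hypothesis computes the first. ∎

## 5. Proof of the theorem

Return to the setting of §3, and take $B=F$ in §4. Let $\hat\alpha=\prod_j\hat c_{q_j}^T(\overline E^j)$. By Lemma 1(2), its degree is the left side of the theorem.

### Step 1. An exact identity

Take $(\hat b,\eta)$ from Lemma 2, and let $\sigma_P$ be the canonical section of $\mathcal O(P)$. Put
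$$g=-\log|\sigma_P|^2,\qquad G=gb+\eta.$$
By (2) and (5), $DG=1-b\,\delta_P$. Multiplying (5) by $\hat\alpha$ and using (A5), (A4) and (A1) gives
$$2\,\widehat{\deg}_Y\,\hat\alpha=2\,\widehat{\deg}_P(\hat\alpha\hat b)+\int_{\widetilde Y}\alpha G.\tag{10}$$

Put $\psi=\omega/2\pi$. Since $\omega$ is closed, $K^*=i(\bar\partial_T-\partial_T)\omega$. Applying $\partial_T+\bar\partial_T=d-\iota_K$ yields
$$D\psi=\frac{dK^*-|K|^2}{8\pi^2}.\tag{11}$$
The smooth form
$$\Psi_\lambda=\int_0^\lambda\psi\,e^{vD\psi}\,dv$$
satisfies $1=e^{\lambda D\psi}-D\Psi_\lambda$. By (11), $D\psi$ restricts to zero on $F$, so $\Psi_\lambda$ restricts to $\lambda\psi$ on $P$. Integration by parts now gives
$$\int_{\widetilde Y}\alpha G=\int_{\widetilde Y}\alpha G\,e^{\lambda D\psi}-\int_Y\alpha\Psi_\lambda+\lambda\int_P\alpha b\psi.\tag{12}$$

### Step 2. Rescaling near the fixed locus

**Lemma 4.** *Let $U$ and $W$ be the forms of §4 with parameter $\lambda$. For every smooth form $\beta$ on $\widetilde Y(\mathbb C)$, as $\lambda\to\infty$,*
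$$\int_{\widetilde Y}\beta\,e^{\lambda D\psi}=\int_P\beta U+O(\lambda^{-1/2}),\qquad\int_{\widetilde Y}\beta g\,e^{\lambda D\psi}=\int_P\beta W+O(\lambda^{-1/2}\log\lambda).$$

*Proof.* The zero set of $K$ is $F(\mathbb C)$. By (11), the integrands are exponentially small outside any fixed neighbourhood of $P(\mathbb C)$.

Near a fixed point, averaging a chart gives holomorphic coordinates $(z',z)$ in which the circle acts linearly and $F=\{z=0\}$. By a partition of unity, we may assume that $\beta$ is supported above a small such chart. The coordinates identify the chart equivariantly with an open subset of $N$. They also identify its blow-up with an open subset of $\mathcal O(-1)$, by the identity on $P$.

The form $\iota_K\psi$ is closed and vanishes along $F$. So in the chart it equals $-d\varphi$, where $\varphi$ is invariant and vanishes on $F$. Then $\psi-\varphi$ is $T$-closed, and hence $D\psi=D\varphi$. The linearization of $K$ on $N_w$ is $2\pi iw$, and the weight spaces are orthogonal. This gives
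$$\varphi=Q+O(|z|^3).$$

Put $\epsilon=\lambda^{-1/2}$ and substitute $z\mapsto\epsilon z$. This substitution commutes with $D$ and acts on $\mathcal O(-1)$ by scalar multiplication. By Taylor's formula,
$$\lambda D\psi\ \text{ becomes }\ DQ+O(\epsilon),\qquad\beta\ \text{ becomes }\ \beta|_P+O(\epsilon),$$
$$g\ \text{ becomes }\ -\log|\epsilon z|^2+O(\epsilon).$$
Each error here is bounded by $\epsilon$ times a fixed polynomial in $|z|$. The estimate for $g$ uses our choice of metric on $\mathcal O(P)|_P$.

On the rescaled chart, the degree-zero parts of both the rescaled exponent and $DQ$ are at most $-c|z|^2$, for a fixed $c>0$. Also, $\log|z|^2$ is locally integrable on $\mathcal O(-1)$. We may therefore drop the errors and extend the integrals over the whole fibres. This costs $O(\epsilon)$ in the first integral and $O(\epsilon|\log\epsilon|)$ in the second. Undoing the substitution gives $\int_P\beta U$ and $\int_P\beta W$. ∎

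By Lemma 4 and (8),
$$2\,\widehat{\deg}_P(\hat\alpha\hat b)+\int_{\widetilde Y}\alpha G\,e^{\lambda D\psi}=2\,\widehat{\deg}_P(\hat\alpha\hat U)+O(\lambda^{-1/2}\log\lambda).$$
Put
$$\hat x=\frac{\prod_j\hat c_{q_j,t}(\overline E^j)}{\hat c_{\mathrm{top},t}(\overline N)}\bigg|_{2\pi it=1}\in\widehat{CH}(F),$$
so that $\hat\alpha|_F=\hat x\hat e$. Combining (10), (12) and Proposition 3, we obtain
$$2\,\widehat{\deg}_Y\,\hat\alpha-2\,\widehat{\deg}_F\,\hat x=-\int_Y\alpha\Psi_\lambda+\int_Fx\,\rho_\lambda(N)+\lambda\int_P\alpha b\psi+O(\lambda^{-1/2}\log\lambda).\tag{13}$$
This is the residue formula with a cut-off. It remains to express it in the notation of §1.

### Step 3. The constants

Let $\Theta$ multiply $(p,p)$-forms by $(2\pi i)^{-p}$, and put $\lambda=4\pi^2/u$. The definitions and (11) give
$$c_{q,K}=(2\pi i)^q\,\Theta c_q^T,\qquad s_K(u)=\frac{2\pi i}u\,\Theta\big(\psi e^{\lambda D\psi}\big).$$
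Take $\beta=\alpha_K:=\prod_jc_{q_j,K}(\overline E^j)$ in (1). Since $\sum q_j=d+1$ and $\dim Y(\mathbb C)=d$,
$$f(u)=-\lambda\int_Y\alpha\psi e^{\lambda D\psi}=-uH'(u),\qquad\text{where }\ H(u)=-\int_Y\alpha\Psi_{4\pi^2/u}.$$
Both $f(u)$ and $H(u)$ are $O(1/u)$ as $u\to\infty$.

Let $\kappa$ be the additive class with $\kappa(L)=1/(w+c_1(L))$. Then $\rho_\lambda=\rho_{4\pi^2}-\kappa\log u$. So (13) says that, as $u\to0$,
$$H(u)=\frac{C_{-1}}u+C_0\log u+C_1+O(u^{1/2}|\log u|),$$
where $C_{-1}$ is a constant and
$$C_0=\int_Fx\,\kappa(N),\qquad C_1=2\,\widehat{\deg}_Y\,\hat\alpha-2\,\widehat{\deg}_F\,\hat x-\int_Fx\,\rho_{4\pi^2}(N).$$

Integration by parts, for large $\operatorname{Re}s$, gives
$$\int_0^1f(u)u^{s-1}du=-H(1)+s\int_0^1H(u)u^{s-1}du.$$
By the expansion of $H$, this continues meromorphically to $\operatorname{Re}s>-\frac12$. Near $s=0$ it equals $-H(1)-C_0/s+C_1+O(s)$. The integral over $[1,\infty)$ in (1) equals $H(1)+O(s)$. Since $1/\Gamma(s)=s-\Gamma'(1)s^2+O(s^3)$, we find
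$$\int_Y\alpha_KS_K=C_1+\Gamma'(1)C_0.$$
Equivalently,
$$\widehat{\deg}_Y\,\hat\alpha=\widehat{\deg}_F\,\hat x+\frac12\int_Y\alpha_KS_K+\frac12\int_Fx\,\big(\rho_{4\pi^2}-\Gamma'(1)\kappa\big)(N).\tag{14}$$

Consider a component of $F$ of codimension $r$. On it, the quotient $\prod_j\hat c_{q_j,t}(\overline E^j)/\hat c_{\mathrm{top},t}(\overline N)$ is homogeneous of total degree $d+1-r$, which is the dimension of the component. Its arithmetic degree is therefore independent of $t$. So $\widehat{\deg}_F\,\hat x$ is the first term on the right side of the theorem.

Finally, comparing (7) with the definition of $r_K$ gives
$$r_K=-(2\pi i)^{-1}\,\Theta\big(\rho_{4\pi^2}-\Gamma'(1)\kappa\big).$$
In the integral of $\alpha_K\,r_K(N)/c_{\mathrm{top},K}(N)$ over the same component, the powers of $2\pi i$ cancel, because $(d+1)-1-r=d-r$ is its complex dimension. Hence the last term of (14) equals
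$$-\frac12\int_F\alpha_K\,\frac{r_K(N)}{c_{\mathrm{top},K}(N)}.$$
This proves the theorem. ∎

### A check of the normalizations

Let $Y=\mathbb P^1_{\mathbb Z}$ with an affine coordinate $z$ of weight one. Take $\psi$ to be the Fubini–Study form, and put $m=|z|^2/(1+|z|^2)$. Give $\mathcal O(1)$ the Fubini–Study metric and the linearization with $c_1^T=\psi-m$, and let $\hat\alpha=(\hat c_1^T)^2$.

Then $\widehat{\deg}_F\,\hat x=0$, $\psi|_F=0$ and $\int_Fx\rho_\lambda(N)=\log\lambda-\Gamma'(1)$. Also,
$$-\int_Y\alpha\Psi_\lambda=-\int_0^1\frac m{1-m}\big(1-e^{-\lambda m(1-m)}\big)\,dm=1-\log\lambda+\Gamma'(1)+o(1).$$
So (13) gives the known height $\frac12$ of $\mathbb P^1_{\mathbb Z}$.
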